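\documentclass[letterpaper, 12pt, onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{property}{Property}
\newtheorem{definition}{Definition}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\hX}{\hat{\mathbf{X}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{A Short Proof of the Kelly--Wagner \\ Source Coding Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Kelly and Wagner's lower bound on the error exponent for lossless source coding with full side information. We let the decoder sample from the posterior, condition on the event that it errs, and look at the source and side information at a random coordinate. The distribution found there is feasible for the optimization that defines the exponent, and its objective value bounds the error probability. The argument uses no union bound, no estimates for type classes and no continuity properties. It shows that the error probability is at most $2^{-nE}$ at every blocklength $n$, where $E$ is the Kelly--Wagner exponent. Changing the decoder recovers the semi-universality of the original scheme.
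\end{abstract}

\section{Introduction}

The problem studied here is lossless compression with side information. Two strings $\bX$ and $\bY$ of length $n$ are drawn i.i.d.\ from a distribution $P_{XY}$. An encoder describes $\bX$ at rate $R$, and a decoder must recover $\bX$ from this description and $\bY$.

Slepian and Wolf \cite{sw} showed that the error probability can be made to vanish when $R>H(X|Y)$. Gallager \cite{gallager} found a random coding exponent for its decay, and Csisz\'ar and K\"orner \cite{ck} obtained an expurgated exponent from a graph decomposition lemma. More recently, Dabirnia, Joudeh and Guill\'en i F\`abregas \cite{djg} derived the Csisz\'ar--K\"orner exponent in dual form by repeated expurgation, returning to the primal form by Lagrange duality.

Kelly and Wagner \cite{kw} combined random binning with the zero-error graph colorings of Witsenhausen \cite{wits}. Their main result \cite[Theorem 2]{kw} says that the minimization in the random coding exponent may be restricted by means of a graph functional $\kappa$. Their proof bounds the degree of a graph by counting joint types, counts the strings that compete with $\bX$ under minimum entropy decoding, applies a truncated union bound, and sums over joint types. It then removes the resulting error terms using compactness and the semicontinuity of $\kappa$ (Lemmas 2--5 and Property 3 of \cite{kw}).

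We keep their idea for the encoder, which is to color where possible and bin elsewhere, and we replace the analysis. Two different strings collide with probability at most $2^{-nR}$. Conditioning on an error and taking logarithms turns this fact into a bound on the error probability in terms of the conditional entropy of the decoder's \emph{output}. If the decoder samples from the posterior, then its output and the source play symmetric roles, so this is also the conditional entropy of the \emph{source}. The rest is subadditivity of entropy.

The ingredients have earlier origins. Conditioning a product measure on an event and passing to a single letter is how Csisz\'ar \cite{csiszar} proved Sanov's bound for convex sets. Gu and Effros \cite{ge} and Tyagi and Watanabe \cite{tw} condition on \emph{correct} decoding to prove strong converses. Posterior sampling was used for achievability by Yassaee, Aref and Gohari \cite{yag}; see also Muramatsu and Miyake \cite{mm}, and Merhav \cite{merhav}, who computed its exponents using types. A single-letter counterpart of the expression in \eqref{eqn:second} below occurs in \cite{ck}, and bounding the size of a set through the entropy of a uniform element is a standard device \cite{radha}. Our contribution is to combine these into an achievability proof, which to our knowledge is new. The Wyner--Ziv extension in \cite{kw} is a separate theorem and is not treated here.

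Section \ref{sect:def} fixes notation, and Section \ref{sect:props} records three consequences of the chain rule. Section \ref{sect:exp} states and proves the theorem. Section \ref{sect:univ}, which that proof does not need, treats semi-universality.

\section{Definitions}
\label{sect:def}

The alphabets $\cX$ and $\cY$ are finite, logarithms are to base 2, and $[t]^+=\max(t,0)$. We abbreviate $P_{XY}$ to $P$. Bold letters denote strings of length $n$, and the \emph{type} of a string is its empirical distribution. A subscript on $H$ names the distribution under which an entropy is computed.

The \emph{characteristic graph} $G$ has vertex set $\cX$, with distinct letters $a,a'$ adjacent when $P(b|a)P(b|a')>0$ for some $b\in\cY$. Its chromatic number is $\gamma(G)$. We write $a\sim a'$ when $a$ and $a'$ are equal or adjacent. Two distinct strings $\bx,\bx'$ are \emph{neighbors} if they have the same type and $x_i\sim x_i'$ for every $i$. The set of neighbors of $\bx$ is $N(\bx)$.

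\begin{definition}[Kelly and Wagner \cite{kw}]
For a distribution $Q_X$ on $\cX$,
\[
\kappa(G,Q_X)=\max H(A'|A),
\]
where $A$ and $A'$ range over random letters that both have distribution $Q_X$ and satisfy $A\sim A'$ almost surely. For $R>0$,
\begin{equation}
\label{eqn:E}
E(R,P)=\inf_{Q_{XY}:\ \min(\kappa(G,Q_X),\,\log\gamma(G))\ge R}
\Big\{D(Q_{XY}\|P)+[R-H_Q(X|Y)]^+\Big\}.
\end{equation}
An infimum over the empty set is $\infty$.
\end{definition}

\section{Properties of a Random Coordinate}
\label{sect:props}

From now on $T$ is uniform on $\{1,\dots,n\}$ and independent of all other random variables. The random strings in this section may have any distribution.

\begin{property}
\label{prop:ent}
For random strings $\mathbf A$ and $\mathbf B$, we have $H(\mathbf A|\mathbf B)\le nH(A_T|B_T)$.
\end{property}
\begin{IEEEproof}
By the chain rule, and because conditioning does not increase entropy,
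\[
H(\mathbf A|\mathbf B)\le\sum_{i=1}^n H(A_i|B_i)=nH(A_T|B_T,T)\le nH(A_T|B_T).
\]
\end{IEEEproof}

\begin{property}
\label{prop:div}
If $(\bX,\bY)$ has distribution $\mu$ and $(X_T,Y_T)$ has distribution $Q$, then $D(\mu\|P^n)\ge nD(Q\|P)$.
\end{property}
\begin{IEEEproof}
Property \ref{prop:ent}, with $\mathbf B$ constant, gives
\begin{align*}
D(\mu\|P^n)&=-H(\bX,\bY)-n\,\mathbb E\log P(X_T,Y_T)\\
&\ge -nH(X_T,Y_T)-n\,\mathbb E\log P(X_T,Y_T)=nD(Q\|P).
\end{align*}
\end{IEEEproof}

\begin{property}
\label{prop:kappa}
If $|N(\bX)|\ge M\ge1$ almost surely and $X_T$ has distribution $Q_X$, then $n\kappa(G,Q_X)\ge\log M$.
\end{property}
\begin{IEEEproof}
Given $\bX$, draw $\bX'$ uniformly from $N(\bX)$. Then $X_T\sim X_T'$. Since $\bX$ and $\bX'$ always have the same type, $X_T'$ also has distribution $Q_X$. By Property \ref{prop:ent},
\[
\log M\le H(\bX'|\bX)\le nH(X_T'|X_T)\le n\kappa(G,Q_X).
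\]
\end{IEEEproof}

\section{The Exponent for Lossless Source Coding}
\label{sect:exp}

A code consists of maps $\psi:\cX^n\to\mathcal M$ and $\varphi:\mathcal M\times\cY^n\to\cX^n$. When $(\bX,\bY)$ has distribution $P^n$, its output is $\hX=\varphi(\psi(\bX),\bY)$ and its error probability is $P_e=\Prob(\hX\ne\bX)$. As in \cite{kw}, the reliability function is
\[
\theta(R,P)=\lim_{\epsilon\downarrow0}\ \liminf_{n\to\infty}\ -\frac1n\log\ \min_{(\psi,\varphi):\ \log|\mathcal M|\le n(R+\epsilon)}P_e .
\]
The last assertion of the following theorem is \cite[Theorem 2]{kw}.

\begin{theorem}
\label{thm:main}
For every $P$, every $R>0$ and every $n\ge1$, there is a code with
\begin{equation}
\label{eqn:size}
|\mathcal M|\le(n+1)^{|\cX|}\lceil2^{nR}\rceil
\end{equation}
and $P_e\le2^{-nE(R,P)}$. Consequently $\theta(R,P)\ge E(R,P)$.
\end{theorem}

If $R>\log\gamma(G)$, fix a proper coloring of $G$ with $\gamma(G)$ colors and send the color of each letter \cite{wits}. The letters that can occur together with $Y_i$ are pairwise adjacent, so the color of $X_i$ identifies it and $P_e=0$. We therefore assume that $R\le\log\gamma(G)$, in which case the only constraint in \eqref{eqn:E} is $\kappa(G,Q_X)\ge R$.

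Put $M=\lceil2^{nR}\rceil$, and call $\bx$ \emph{crowded} if $|N(\bx)|\ge M$. We build a random coloring $c:\cX^n\to\{1,\dots,M\}$, independent of the source and known to both terminals. First give the crowded strings independent uniform colors. Then go through the other strings in a fixed order, giving each the smallest color not already carried by one of its neighbors. This is possible because such a string has fewer than $M$ neighbors. For any two neighbors $\bx,\bx'$,
\begin{equation}
\label{eqn:collide}
\Prob\big(c(\bx)=c(\bx')\big)=
\begin{cases}
1/M&\text{if both are crowded,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\emph{Encoder:} The message $\psi(\bx)$ consists of the type of $\bx$ and the color $c(\bx)$. There are at most $(n+1)^{|\cX|}$ types, so \eqref{eqn:size} holds.

\emph{Decoder:} Given a message $m$ and side information $\by$, the decoder outputs $\bz\in\psi^{-1}(m)$ with probability proportional to $P^n(\bz,\by)$. (If all these weights vanish, an event of probability zero, the output is arbitrary.)

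\subsection{Analysis}

Let $p=\Prob(\hX\ne\bX)$, where the probability includes the randomness of the coloring and of the decoder. When $p>0$, let $\mu$ be the conditional distribution of $(\bX,\hX,\bY)$ given $\{\hX\ne\bX\}$.

\begin{lemma}
\label{lem:error}
Consider any decoder whose output is almost surely either $\bX$ or a neighbor of $\bX$ with the same color. If $p>0$, then $\bX$ is crowded with $\mu$-probability one, and
\begin{equation}
\label{eqn:oneshot}
-\log p\ge D(\mu_{\bX\bY}\|P^n)+\big[nR-H_\mu(\hX|\bY)\big]^+.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Suppose $\mu(\bx,\bx',\by)>0$, so that $\bx$ and $\bx'$ are neighbors. The event $\{\bX=\bx,\hX=\bx',\bY=\by\}$ has probability $p\,\mu(\bx,\bx',\by)$, and it almost surely implies the two independent events $\{\bX=\bx,\bY=\by\}$ and $\{c(\bx)=c(\bx')\}$. By \eqref{eqn:collide}, $\bx$ is crowded and
\[
p\,\mu(\bx,\by)\,\mu(\bx'|\bx,\by)\le P^n(\bx,\by)\,2^{-nR}.
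\]
Taking logarithms and averaging over $\mu$ gives
\begin{equation}
\label{eqn:second}
-\log p\ge D(\mu_{\bX\bY}\|P^n)+nR-H_\mu(\hX|\bX,\bY).
\end{equation}
In the same way, the trivial bound $p\,\mu(\bx,\by)\le P^n(\bx,\by)$ gives $-\log p\ge D(\mu_{\bX\bY}\|P^n)$. These two inequalities and $H_\mu(\hX|\bX,\bY)\le H_\mu(\hX|\bY)$ prove \eqref{eqn:oneshot}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
We show that $p\le2^{-nE(R,P)}$, and may assume $p>0$. Almost surely $\hX$ has the type and color of $\bX$, and both $P^n(\bX,\bY)$ and $P^n(\hX,\bY)$ are positive, so that $X_i\sim\hat X_i$ for all $i$. Thus Lemma \ref{lem:error} applies.

Given the coloring, the message and $\bY$, the strings $\bX$ and $\hX$ are independent draws from the same posterior distribution. Exchanging them therefore preserves the distribution of $(\bX,\hX,\bY)$. It also preserves the event $\{\hX\ne\bX\}$, and hence preserves $\mu$. In particular,
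\begin{equation}
\label{eqn:sym}
H_\mu(\hX|\bY)=H_\mu(\bX|\bY).
\end{equation}

Let $Q$ be the distribution of $(X_T,Y_T)$ under $\mu$. Since $\bX$ is crowded under $\mu$, Property \ref{prop:kappa} gives $\kappa(G,Q_X)\ge R$. So $Q$ is feasible in \eqref{eqn:E}. By \eqref{eqn:oneshot}, \eqref{eqn:sym} and Properties \ref{prop:ent} and \ref{prop:div},
\[
-\frac1n\log p\ \ge\ D(Q\|P)+[R-H_Q(X|Y)]^+\ \ge\ E(R,P).
\]

The decoder can draw its answer to every pair $(m,\by)$ in advance. Hence $p$ is an average of $P_e$ over deterministic codes, and one of them has $P_e\le p$. Finally, for each $\epsilon>0$, \eqref{eqn:size} implies $\log|\mathcal M|\le n(R+\epsilon)$ for all large $n$, so $\theta(R,P)\ge E(R,P)$.
\end{IEEEproof}

\emph{Note:} The bound on Witsenhausen's rate in \cite[Theorem 1]{kw} also follows. Let $\kappa^*=\sup_{Q_X}\kappa(G,Q_X)$. Property \ref{prop:kappa} with $\bX$ constant shows that $|N(\bx)|\le2^{n\kappa^*}$ for every $\bx$. Greedy coloring of each type class then properly colors the $n$-fold strong product $G^n$ with at most $(n+1)^{|\cX|}(2^{n\kappa^*}+1)$ colors. Hence $\lim_n\frac1n\log\gamma(G^n)\le\kappa^*$.

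\section{Semi-Universal Decoding}
\label{sect:univ}

The scheme of \cite{kw} depends on $P$ only through the set $S=\{(a,b):P(b|a)>0\}$. The same is true of our encoder, since $S$ determines $G$. With the minimum entropy decoder used in \cite{kw}, it becomes true of the whole code, at the cost of a polynomial factor. Let $L=(n+1)^{|\cX||\cY|}$, an upper bound on the number of joint types.

\begin{theorem}
\label{thm:univ}
Given $S$, $R>0$ and $n\ge1$, there is one deterministic code satisfying \eqref{eqn:size} such that $P_e\le L^2\,2^{-nE(R,P)}$ for every $P$ whose channel $P_{Y|X}$ is positive exactly on $S$.
\end{theorem}
\begin{IEEEproof}
The letter-by-letter code for $R>\log\gamma(G)$ depends only on $S$, so assume $R\le\log\gamma(G)$ and keep the encoder. Among the strings $\bz\in\psi^{-1}(m)$ with $(z_i,y_i)\in S$ for all $i$, the decoder now chooses one of least empirical conditional entropy given $\by$. Ties, and the case of no candidate, are settled by a fixed rule. The source string is almost surely a candidate, and Lemma \ref{lem:error} applies.

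Suppose $p>0$, and work under $\mu$. Let $J$ and $K$ be the joint types of $(\hX,\bY)$ and $(\bX,\bY)$. Given $J$, the pair $(\hat X_T,Y_T)$ has distribution $J$. Thus $H(\hat X_T|Y_T,J)$ is the mean empirical conditional entropy of $\hX$ given $\bY$. Likewise $H(X_T|Y_T,K)$ is that of $\bX$ given $\bY$, and the decoding rule makes the former no larger than the latter. Applying Property \ref{prop:ent} for each value of $J$, we get
\begin{align*}
H(\hX|\bY)&\le H(J)+nH(\hat X_T|Y_T,J)\\
&\le\log L+nH(X_T|Y_T,K)\le\log L+nH_Q(X|Y).
\end{align*}
Using this in \eqref{eqn:oneshot}, with Properties \ref{prop:div} and \ref{prop:kappa} as before, gives $p\le L\,2^{-nE(R,P)}$.

It remains to choose a coloring that serves every $P$. Let $e_t(c)$ be the fraction of the pairs $(\bx,\by)$ of joint type $t$ that are decoded incorrectly under the coloring $c$, and let $\bar e_t$ be its mean. Neither depends on $P$. The sum of $e_t(c)/\bar e_t$ over the $t$ with $\bar e_t>0$ has mean at most $L$. Hence some coloring of positive probability satisfies $e_t(c)\le L\bar e_t$ for all $t$. Since $P^n(\bx,\by)$ depends only on the joint type, this coloring has $P_e\le Lp$ for every $P$ under consideration.
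\end{IEEEproof}

\end{document}
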